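\documentclass[12pt,leqno]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem*{TH1}{Theorem 1}
\newtheorem*{TH2}{Theorem 2}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Problem}{Problem}[section]
\newtheorem{Claim}{Claim}[section]
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[Shift embeddings without invariant measures]{Shift embeddings of systems without invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a countable group $G$ act on a finite dimensional compact metric space $Y$ with measure-hyperfinite orbit relation. We prove that all extensions of $Y$, of whatever dimension, embed into the shift on $[0,1]^G$ if and only if $Y$ has no invariant probability measure. In particular, the free subgroup hypothesis in Naryshkin's embedding theorem for amenable actions of nonamenable groups is unnecessary for actions with a finite dimensional amenable factor. We also show that all amenable actions of a nonamenable group embed into one cubical shift, whose dimension depends only on the group.
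\end{abstract}
\maketitle

\section{Introduction}
A basic question about a dynamical system is how many real numbers one has to record along an orbit in order to identify its starting point. For amenable groups the known obstructions are averages of dimension along orbits. A nonamenable group can act in such a way that no invariant average exists, and one may then hope that a single number suffices, however large the phase space is.

Throughout, $G$ is a countable group, and a \textbf{system} $(X,G)$ is an action of $G$ by homeomorphisms on a nonempty compact metric space. It is an \textbf{extension} of $(Y,G)$ if there is a continuous equivariant surjection $X\to Y$. The cubical shift $\mathcal S_d$ is the space $([0,1]^d)^G$ with the action $(h\omega)(g)=\omega(gh)$. Every continuous equivariant map $X\to\mathcal S_d$ has the form
\[
I_f(x)=(f(gx))_{g\in G},\qquad f\in C(X,[0,1]^d),
\]
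and it is called an \textbf{embedding} if it is injective. The hope expressed above leads to the following problem.

\begin{Problem}\label{problem}
For which systems $(Y,G)$ does every extension of $Y$ embed into $\mathcal S_1$?
\end{Problem}

We first recall what is known. Jaworski \cite{Jaw} embedded finite dimensional aperiodic $\mathbb Z$-actions into $\mathcal S_1$, and Lindenstrauss and Weiss \cite{LW} found that mean dimension is an obstruction in infinite dimension. After Lindenstrauss' partial converse \cite{Lin}, mean dimension less than $d/2$ was shown to suffice for an embedding into $\mathcal S_d$ for minimal $\mathbb Z$-actions \cite{GT}, for $\mathbb Z^k$-actions with the marker property \cite{GQT}, and for free actions of amenable groups with the uniform Rokhlin property and comparison \cite[Theorem A]{Nar}. Meyerovitch \cite{Mey} introduced a dimension defined through invariant measures, in terms of which Shi \cite{Shi} proved a sharp embedding theorem for $\mathbb Z$-actions.

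Much less is available for general groups. Gutman, Levin and Meyerovitch \cite{GLM} treated finite dimensional systems, and Meyerovitch \cite{Mey} treated distal ones. Neither class is closed under extensions. The closest result to Problem \ref{problem} is due to Naryshkin \cite[Theorem B]{Nar}: \emph{if $G$ contains a nonabelian free group, then every amenable action of $G$ embeds into $\mathcal S_1$.} (Amenable actions are defined in Section 3. Their extensions are again amenable.) This leaves open the case of other nonamenable groups, and it says nothing about actions with nonamenable stabilizers.

Our hypothesis concerns only the partition into orbits. We call $(Y,G)$ \textbf{measure-hyperfinite} if, for every Borel probability measure $\lambda$ on $Y$, there is an invariant Borel set of full $\lambda$-measure on which the orbit relation is an increasing union of Borel equivalence relations with finite classes. Amenable actions have this property: their orbit relations are amenable for every quasi-invariant measure \cite{AR}, and such relations are hyperfinite almost everywhere \cite{CFW}.\footnote{For a general $\lambda$, apply this to $\sum_i2^{-i}(g_i)_*\lambda$, where $(g_i)$ enumerates $G$.} Many other actions have it as well, for instance every action on $\{0,1\}^{\mathbb N}$ whose orbits lie in tail equivalence classes \cite{DJK}. We solve Problem \ref{problem} for all finite dimensional systems of this kind.

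\begin{TH1}
Let $(Y,G)$ be a finite dimensional measure-hyperfinite system. The following are equivalent:
\begin{enumerate}
\item $Y$ has no invariant Borel probability measure;
\item every extension of $Y$ embeds into $\mathcal S_1$;
\item every extension of $Y$ embeds into $\mathcal S_d$ for some $d$.
\end{enumerate}
\end{TH1}

No assumption is made on the group, and the action need be neither free nor minimal. An amenable action of a nonamenable group has no invariant probability measure, so we obtain:

\begin{Corollary}\label{cor}
Let $G$ be any nonamenable group. Every extension of a finite dimensional amenable action of $G$ embeds into $\mathcal S_1$.
\end{Corollary}

Without a finite dimensional factor we still find one shift that contains all amenable actions.

\begin{TH2}
For every nonamenable group $G$ there is $d(G)\in\mathbb N$ such that every amenable action of $G$ embeds into $\mathcal S_{d(G)}$.
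\end{TH2}

We do not prove that $d(G)$ can always be taken to be $1$. Thus Naryshkin's conclusion is extended to all nonamenable groups only under the hypothesis of Corollary \ref{cor}.

The core of Theorem 1 is a paradoxical decomposition of $Y$ with closed pieces. An argument in the spirit of Tarski's theorem gives such a decomposition for several copies of $Y$, and the difficulty is to cancel the number of copies. This is a question of dynamical comparison \cite{Ker}. Comparison has been proved for minimal amenable actions of groups with paradoxical towers \cite{GGKN} and for zero dimensional actions of amenable groups \cite{GL}, but it fails in general \cite{BP}. We use none of these results. We reduce the cancellation to orienting a graph so that every vertex receives an edge, a problem which on trees need not even have a Borel solution \cite{Mar}. We solve it by linear duality, with weights in general position.

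Section 2 proves the implication (1)$\Rightarrow$(2) of Theorem 1. Section 3 proves Theorem 2 and states the remaining question. The implication (3)$\Rightarrow$(1) is proved in Appendix A, and (2)$\Rightarrow$(3) is trivial.

\section{An embedding result for extensions of finite dimensional systems}
We start with some notation. Write $[N]=\{1,\dots,N\}$, and let $\dim$ denote Lebesgue covering dimension. Let $(X,G)$ be a system and let $A\subset X$ be closed. An \textbf{$(N,L)$-packing} of $A$ is a finite family $(A_\alpha,g_\alpha,i_\alpha,\ell_\alpha)_\alpha$, with $A_\alpha\subset X$ closed, $g_\alpha\in G$, $i_\alpha\in[N]$ and $\ell_\alpha\in[L]$, such that:
\begin{itemize}
\item for each $i\in[N]$, the sets $A_\alpha$ with $i_\alpha=i$ cover $A$;
\item the sets $g_\alpha A_\alpha\times\{\ell_\alpha\}\subset X\times[L]$ are pairwise disjoint.
\end{itemize}
The union of the latter sets is the \textbf{range} of the packing. We omit $\ell_\alpha$ when $L=1$. In the notation of \cite{Nar}, a packing witnesses $N[A]\prec L[X]$.

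A packing remains a packing if each $A_\alpha$ is replaced by a small closed neighbourhood, and $N$ can be decreased by discarding sets. Two packings can be juxtaposed, which adds their parameters. An $(N,L)$-packing of $X$, indexed by $\alpha$, can be composed with an $(L,L')$-packing of $X$, indexed by $\beta$. The result is the $(N,L')$-packing
\[
(A_\alpha\cap g_\alpha^{-1}A_\beta,\ g_\beta g_\alpha,\ i_\alpha,\ \ell_\beta)\qquad(i_\beta=\ell_\alpha).
\]
Consequently,
\begin{equation}\label{allN}
\text{if $X$ has a $(2L,L)$-packing, then it has an $(N,L)$-packing for every $N$.}
\end{equation}

Finally, a \textbf{spreading} indexed by a finite set $S\subset G$ is a family of continuous functions $p_s:X\to[0,1]$, $s\in S$, satisfying
\[
\sum_{s\in S}p_s(x)=1,\qquad \sum_{s\in S}p_s(s^{-1}x)\le\frac18\qquad\text{for all }x\in X.
\]

\begin{Theorem}[=Theorem 1, (1)$\Rightarrow$(2)]\label{main}
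Let $(Y,G)$ be a measure-hyperfinite system with $\dim Y=n<\infty$ and with no invariant probability measure. Let $\pi:X\to Y$ be an extension. Then $X$ embeds into $\mathcal S_1$.
\end{Theorem}

\begin{proof}[Outline of the proof of Theorem \ref{main}]
The absence of invariant measures lets us cover $Y$ by a fixed number of closed sets, each of which has an $(N,1)$-packing with $N$ as large as we like. In Part 1 we merge two such sets, losing only a constant factor in $N$. A point used by both packings is awarded to one of them according to the sign of a continuous function. If no function makes a suitable division, the Hahn--Banach theorem produces a measure on the graph of collisions, and the cycles of that graph give linear relations among weights that we chose beforehand. Generic weights satisfy at most $n$ such relations along an orbit. The graph is therefore nearly a forest of large degree, which hyperfiniteness forbids. Part 2 deduces that $Y$ has a $(2,1)$-packing. Part 3 uses this packing to make room for the fibres of $\pi$, following the spatial coding of \cite{Nar}. The lemmas are collected after the proof.
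\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Part 1.} Put $D=17(n+1)$. We show that if two closed sets $Y_1,Y_2\subset Y$ have $(DM,1)$-packings, then $Y_1\cup Y_2$ has an $(M,1)$-packing. We may assume that both sets are nonempty.

Let $(A_\alpha,g_\alpha,i_\alpha)_{\alpha\in I_k}$ be the packing of $Y_k$, $k=1,2$. Put $j_\alpha=\lceil i_\alpha/D\rceil\in[M]$ and $I_{k,j}=\{\alpha\in I_k:j_\alpha=j\}$. Choose continuous functions $a_\alpha:Y\to[0,1]$, equal to $1$ on $g_\alpha A_\alpha$, so that for each $k$ the closed supports of the $a_\alpha$, $\alpha\in I_k$, are pairwise disjoint. Let $b_k=\sum_{\alpha\in I_k}a_\alpha$ and $O=\{b_1b_2>0\}$.

Apply Lemma \ref{relations} below to the function $\psi=\log(b_1/b_2)$ on $O$. It gives $c\in C(Y,\mathbb R)$ with $\|c\|_\infty<\log2$ such that $\chi=c+\psi$ has the following property:
\begin{equation}\label{generic}
\parbox{0.82\textwidth}{if $z_1,\dots,z_r\in O$ are distinct points of one orbit, then the vectors $u\in\mathbb Z^r$ with $\sum_iu_i\chi(z_i)=0$ span a space of dimension at most $n$.}
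\end{equation}
Set $w_1=e^c$, $w_2=1$ and $\rho_k=w_kb_k$. Then $1/2\le w_k\le2$, $\rho_k\le2$, and $\chi=\log(\rho_1/\rho_2)$ on $O$.

Consider the compact space $V=V_1\sqcup V_2$, where $V_k=\{k\}\times[M]\times Y_k$. Define a linear map $T:C(Y,\mathbb R)\to C(V,\mathbb R)$ by
\[
(Tq)(k,j,y)=(-1)^k\sum_{\alpha\in I_{k,j}}(a_\alpha w_kq)(g_\alpha y).
\]

\begin{Claim}\label{positive}
There is $q\in C(Y,\mathbb R)$ such that $Tq>0$ everywhere on $V$.
\end{Claim}

Granting the claim, we finish Part 1. By compactness there is $\delta>0$ such that, for every $(k,j,y)\in V$, some $\alpha\in I_{k,j}$ satisfies $a_\alpha(g_\alpha y)>0$ and $(-1)^kq(g_\alpha y)\ge\delta$. For $\alpha\in I_k$ let
\[
A'_\alpha=\{y\in Y_k:\ g_\alpha y\in\supp a_\alpha,\ (-1)^kq(g_\alpha y)\ge\delta\}.
\]
For each $j$, the closed sets $A'_\alpha$ with $j_\alpha=j$ cover $Y_1\cup Y_2$. Two sets $g_\alpha A'_\alpha$ with the same $k$ lie in disjoint supports, and two with different $k$ are separated by the sign of $q$. So $(A'_\alpha,g_\alpha,j_\alpha)_\alpha$ is the required packing.

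\medskip
It remains to prove Claim \ref{positive}. Suppose it is false. Then the range of $T$ misses the open convex cone of strictly positive functions. By the Hahn--Banach theorem there is a probability measure $\mu$ on $V$ with $\int Tq\,d\mu=0$ for every $q$. This means that the finite measure
\[
\nu(B)=\int_{V_k}\sum_{\alpha\in I_{k,j}}(1_Ba_\alpha w_k)(g_\alpha y)\,d\mu(k,j,y)
\]
on $Y$ is the same for $k=1$ and $k=2$. For each $(k,j,y)\in V$, at least $D$ indices $\alpha\in I_{k,j}$ have $a_\alpha(g_\alpha y)=1$. Adding the two expressions for $\nu(Y)$ gives
\begin{equation}\label{lower}
\nu(Y)\ge D/4>4(n+1).
\end{equation}

\emph{The graph.} The measure $\nu$ is concentrated on the Borel set
\[
E=\bigcap_{k=1,2}\ \bigcup_{\alpha\in I_k}\bigl(g_\alpha Y_k\cap\{a_\alpha>0\}\bigr)\subset O.
\]
For $z\in E$ and each $k$ there is exactly one $\alpha\in I_k$ with $a_\alpha(z)>0$, and we put $v_k(z)=(k,j_\alpha,g_\alpha^{-1}z)\in V_k$. The pair formed by these two indices is the \emph{type} of $z$. Regard $z$ as an edge from $v_1(z)$ to $v_2(z)$. This gives a bipartite multigraph of bounded degree on $V$. For Borel $B\subset E$ and $k=1,2$ we have
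\begin{equation}\label{transport}
\nu(B)=\int_{V_k}\ \sum_{z\in B,\ v_k(z)=v}\rho_k(z)\,d\mu(v).
\end{equation}

\emph{Cycles give relations.} Fix $k$ and two types. The map $v_k$ is injective on the edges of a given type. Hence there is a partial Borel bijection $\tau$ sending an edge $z$ of the first type to the edge of the second type with endpoint $v_k(z)$, whenever that edge exists. For Borel $B$ in the domain of $\tau$, \eqref{transport} yields
\[
\int_B\rho_k^{-1}\,d\nu=\mu(v_k(B))=\int_{\tau B}\rho_k^{-1}\,d\nu.
\]
It follows that
\[
\nu(\tau B)=\int_B\frac{\rho_k(\tau z)}{\rho_k(z)}\,d\nu(z).
\]
There are countably many compositions of such maps, and the Radon--Nikodym derivative of each equals $1$ almost everywhere on its fixed point set. Remove the exceptional null sets from $E$, and call the remaining set $E'$.

Let $z_1,\dots,z_{2l}$ be a cycle of edges in $E'$, numbered so that $v_2(z_1)=v_2(z_2)$. (The case $l=1$ is a pair of parallel edges.) Following the cycle gives a composition which fixes $z_1$, so the chain rule gives
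\[
\frac{\rho_2(z_2)}{\rho_2(z_1)}\cdot\frac{\rho_1(z_3)}{\rho_1(z_2)}\cdots\frac{\rho_1(z_1)}{\rho_1(z_{2l})}=1,
\qquad\text{that is,}\qquad\sum_{i=1}^{2l}(-1)^i\chi(z_i)=0.
\]
The edges of a finite connected subgraph of $(V,E')$ are distinct points of one orbit. By \eqref{generic}, its cycle space has dimension at most $n$. If it has $p$ vertices, it therefore has at most $p-1+n\le(n+1)p$ edges. Thus every nonempty finite subgraph of $(V,E')$ has a vertex of degree at most $2(n+1)$.

\emph{Counting edges.} The last step is the familiar obstruction to large trees in hyperfinite relations (cf.\ \cite{Ada}). Take finite Borel equivalence relations $R_1\subset R_2\subset\cdots$ exhausting the orbit relation on an invariant set of full $\nu$-measure. Let $E_t$ consist of the edges in $E'$ whose two endpoints have $R_t$-equivalent $Y$-coordinates. Then $\nu(E_t)\to\nu(Y)$, and $(V,E_t)$ has finite components.

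In each component, repeatedly delete a vertex of degree at most $2(n+1)$ and assign its remaining edges to it. If we always delete the least eligible vertex in a fixed Borel linear order, the assignment is Borel. Apply \eqref{transport}, for each $k$, to the edges assigned to vertices of $V_k$. Since $\rho_k\le2$, we get
\[
\nu(E_t)\le 2\cdot2(n+1)\,\bigl(\mu(V_1)+\mu(V_2)\bigr)=4(n+1).
\]
Letting $t\to\infty$ contradicts \eqref{lower}. Claim \ref{positive} is proved.

\medskip
\textbf{Part 2.} We show that $Y$ has a $(2,1)$-packing. By Lemmas \ref{spreading} and \ref{rounding}, $Y$ has a $(2L,L)$-packing for some $L$. By \eqref{allN} and Lemma \ref{layers}, $Y$ is the union of $L$ closed sets, each with a $(2D^{L-1},1)$-packing. Merging them one at a time by Part 1 gives the assertion.

\medskip
\textbf{Part 3.} We construct the embedding. It suffices to find $f\in C(X,\mathbb R)$ with $I_f$ injective, since $f$ can then be rescaled into $[0,1]$.

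Lemma \ref{room}, with $L=1$, gives closed sets $B_t$ contained in pairwise disjoint open sets $W_t\subset Y$, $t\ge0$. Each $B_t$ contains the range of an $(N,1)$-packing of $Y$ for every $N$. In particular, every orbit meets $B_0$ in infinitely many points. Choose an open set $U$ with $B_0\subset U\subset\overline U\subset W_0$, and put $\delta=\dist(\overline U,Y\setminus W_0)>0$.

By Lemma \ref{takens} there is $f_0\in C(Y,\mathbb R)$ which vanishes outside $U$ and has $I_{f_0}$ injective. By compactness there is $\eta>0$ such that
\begin{equation}\label{modulus}
\sup_{g\in G}|f_0(gy)-f_0(gy')|\le\eta\quad\Longrightarrow\quad\dist(y,y')<\delta.
\end{equation}

Let $h_1,h_2,\ldots\in C(X,[0,1])$ separate the points of $X$. For $t\ge1$ take a $(1,1)$-packing $(A_\alpha,g_\alpha)_{\alpha\in J_t}$ of $Y$ with range in $B_t$. Choose continuous functions $\beta_\alpha:Y\to[0,1]$, equal to $1$ on $g_\alpha A_\alpha$, with pairwise disjoint supports inside $W_t$. Define the continuous function
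\[
f(x)=f_0(\pi x)+\eta\sum_{t\ge1}2^{-t}\sum_{\alpha\in J_t}\beta_\alpha(\pi x)\,h_t(g_\alpha^{-1}x).
\]
The second term takes values in $[0,\eta]$ and vanishes on $\pi^{-1}(W_0)$.

Suppose that $I_f(x)=I_f(x')$, and put $y=\pi x$ and $y'=\pi x'$. Then $|f_0(gy)-f_0(gy')|\le\eta$ for all $g$. Applying \eqref{modulus} to all translates of $(y,y')$, we get $\dist(gy,gy')<\delta$ for all $g$. If one of $gy,gy'$ lies in $U$, then both lie in $W_0$, and so
\[
f_0(gy)=f(gx)=f(gx')=f_0(gy').
\]
Otherwise $f_0(gy)=0=f_0(gy')$. Hence $I_{f_0}(y)=I_{f_0}(y')$, and $y=y'$.

Now let $t\ge1$ and choose $\alpha\in J_t$ with $y\in A_\alpha$. Then
\[
\eta2^{-t}h_t(x)=f(g_\alpha x)=f(g_\alpha x')=\eta2^{-t}h_t(x').
\]
As $t$ is arbitrary, $x=x'$.
\end{proof}

We now supply the lemmas. The first four hold for an arbitrary system $(X,G)$.

\begin{Lemma}\label{spreading}
If $X$ has no invariant probability measure, then it has a spreading.
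\end{Lemma}

\begin{proof}
For continuous $h\ge0$, let $\mathcal C(h)$ be the set of functions $\sum_sh_s\circ s^{-1}$, where $h=\sum_{s\in G}h_s$ is a finite sum of nonnegative continuous functions. This set is convex, and $\mathcal C(h\circ g)=\mathcal C(h)$ for $g\in G$. Moreover $\mathcal C(h+h')=\mathcal C(h)+\mathcal C(h')$. Indeed, a decomposition $h+h'=\sum_su_s$ splits into the continuous functions $u_sh/(h+h')$ and $u_sh'/(h+h')$, read as $0$ where $h+h'=0$.

If there is no spreading, then $\mathcal C(1)$ misses the open convex set $\{\varphi:\max\varphi<1/8\}$. The Hahn--Banach theorem gives a probability measure $\lambda$ with $\int\varphi\,d\lambda\ge1/8$ for all $\varphi\in\mathcal C(1)$. The functional
\[
\Lambda(h)=\inf_{\varphi\in\mathcal C(h)}\int\varphi\,d\lambda
\]
is nonnegative, additive, positively homogeneous and invariant, and $1/8\le\Lambda(1)\le1$. After normalization it is an invariant probability measure, a contradiction.
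\end{proof}

\begin{Lemma}\label{rounding}
If $X$ has a spreading indexed by $S$, then it has a $(2L,L)$-packing with $L=4|S|$.
\end{Lemma}

\begin{proof}
Put $N=8|S|$ and $m=2|S|$. Order $S$ linearly, let $P_s=\sum_{s'\le s}p_{s'}$, and define
\[
A_{i,s}=\{x:P_s(x)-p_s(x)\le i/N\le P_s(x)\}\qquad(i\in[N],\ s\in S).
\]
For each $i$ these closed sets cover $X$. For fixed $x$ and $s$, at most $Np_s(x)+1$ values of $i$ have $x\in A_{i,s}$. Hence every point belongs to at most $N/8+|S|=m$ of the sets $sA_{i,s}$.

List these sets, with repetitions, as $C_1,\dots,C_r$. Small enough neighbourhoods of them still have multiplicity at most $m$. So there are continuous $\beta_j:X\to[0,1]$, equal to $1$ on $C_j$, with $\sum_j\beta_j\le m$. Put $\sigma_j=\beta_1+\dots+\beta_j$, $\sigma_0=0$, and
\[
C_{j,\ell}=\Bigl\{z\in C_j:\ \sigma_{j-1}(z)+\tfrac18\le\tfrac{2\ell-1}4\le\sigma_j(z)-\tfrac18\Bigr\}\qquad(\ell\in[2m]).
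\]
For $z\in C_j$ the interval in this definition has length $3/4$ and lies in $(0,m)$. Therefore $\bigcup_\ell C_{j,\ell}=C_j$. For fixed $\ell$ the sets $C_{j,\ell}$ are pairwise disjoint. The quadruples $(s^{-1}C_{j,\ell},s,i,\ell)$, where $j$ corresponds to $(i,s)$, form an $(N,2m)$-packing.
\end{proof}

\begin{Lemma}\label{layers}
If $X$ has a $(2LN,L)$-packing, then $X$ is the union of $L$ closed sets, each of which has an $(N,1)$-packing.
\end{Lemma}

\begin{proof}
Choose continuous $\beta_\alpha:X\to[0,1]$, equal to $1$ on $A_\alpha$, whose closed supports still form a packing. Since $\sum_\alpha\beta_\alpha\ge2LN$, the closed sets $X_\ell=\{\sum_{\ell_\alpha=\ell}\beta_\alpha\ge2N\}$ cover $X$.

Fix $\ell$, order the indices with $\ell_\alpha=\ell$, and let $\sigma_\alpha$ be the corresponding partial sums of the $\beta_\alpha$. For $i\in[N]$ put
\[
A_{\alpha,i}=\{x\in\supp\beta_\alpha:\ \sigma_\alpha(x)-\beta_\alpha(x)\le2i-1\le\sigma_\alpha(x)\}.
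\]
A point $x\in X_\ell$ lies in $A_{\alpha,i}$ for the first $\alpha$ with $\sigma_\alpha(x)\ge2i-1$. For fixed $\alpha$ the sets $A_{\alpha,i}$ are pairwise disjoint, because $\beta_\alpha\le1$. Hence $(A_{\alpha,i},g_\alpha,i)$ is an $(N,1)$-packing of $X_\ell$.
\end{proof}

\begin{Lemma}\label{room}
Suppose that $X$ has a $(2L,L)$-packing. Then there are pairwise disjoint open sets $W_t\subset X\times[L]$ and closed sets $B_t\subset W_t$, $t\ge0$, such that each $B_t$ contains the range of an $(N,L)$-packing of $X$ for every $N$.
\end{Lemma}

\begin{proof}
Put $\Omega=X\times[L]$. The given packing splits into two $(L,L)$-packings $\varphi_0,\varphi_1$ with disjoint ranges. An $(L,L)$-packing $\varphi$ acts on closed subsets of $\Omega$ by
\[
\varphi(B)=\bigcup_\alpha\ g_\alpha\{x\in A_\alpha:(x,i_\alpha)\in B\}\times\{\ell_\alpha\},
\]
and this action preserves inclusions and disjointness.

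Let $B_t=\varphi_0^t\varphi_1(\Omega)$. Take an $(N,L)$-packing from \eqref{allN}, compose it with $\varphi_1$, and then $t$ times with $\varphi_0$. The range of the result lies in $B_t$. Furthermore, $B_t$ misses the closed set $\varphi_0^{t+1}(\Omega)$, which contains all $B_{t'}$ with $t'>t$. So $B_t$ is at positive distance from $\bigcup_{t'\ne t}B_{t'}$. Let $W_t$ consist of the points strictly closer to $B_t$ than to this union.
\end{proof}

The other three lemmas concern general position. The first is classical.

\begin{Lemma}\label{approx}
Let $Z$ be a compact metric space with $\dim Z\le n$, and let $\Sigma\subset\mathbb R^r$ be a finite (possibly empty) union of affine subspaces of dimension less than $r-n$. Every continuous $F:Z\to\mathbb R^r$ is a uniform limit of continuous maps whose images miss $\Sigma$ and lie in finite unions of affine subspaces of dimension at most $n$.
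\end{Lemma}

\begin{proof}
Take a finite open cover of multiplicity at most $n+1$ on whose members $F$ oscillates little. Average one value of $F$ from each member by a subordinate partition of unity. The resulting map is close to $F$, and its image lies in finitely many simplices of dimension at most $n$. The translations which make this image meet $\Sigma$ lie in a finite union of proper affine subspaces. Apply a small translation outside that union.
\end{proof}

The next lemma is an additive form of the general position along orbits used in \cite{Lin95}.

\begin{Lemma}\label{relations}
Let $(Y,G)$ be a system with $\dim Y\le n$, let $O\subset Y$ be open, and let $\psi:O\to\mathbb R$ be continuous. For a comeagre set of $c\in C(Y,\mathbb R)$, the function $\chi=c+\psi$ satisfies \eqref{generic}.
\end{Lemma}

\begin{proof}
Fix $g_1,\dots,g_r\in G$ and an integer $(n+1)\times r$ matrix $\Lambda$ of rank $n+1$. The set of $y$ for which $g_1y,\dots,g_ry$ are distinct points of $O$ is open. It is covered by countably many compact sets $Z$ such that $g_1Z,\dots,g_rZ$ are pairwise disjoint subsets of $O$.

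For such a $Z$, consider the functions $c$ for which the map $y\mapsto(\chi(g_iy))_{i\in[r]}$ on $Z$ misses $\ker\Lambda$. They form an open set. This set is dense by Lemma \ref{approx}: we have $\dim\ker\Lambda=r-n-1$, and by the Tietze theorem any small perturbation of the map comes from a small perturbation of $c$, because the sets $g_iZ$ are disjoint. Intersect over the countably many choices of $g_1,\dots,g_r$, $\Lambda$ and $Z$.
\end{proof}

The last lemma is a version, with prescribed support, of a special case of the theorem in \cite{GLM}. We cover the complement of the diagonal by countably many compact sets adapted to the coincidences along orbits, as in \cite[Section 2]{GQS}.

\begin{Lemma}\label{takens}
Let $(Y,G)$ be a system with $\dim Y\le n$, and let $U\subset Y$ be an open set meeting every orbit in infinitely many points. Then there is $f\in C(Y,\mathbb R)$, vanishing outside $U$, such that $I_f$ is injective.
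\end{Lemma}

\begin{proof}
Let $\mathcal F$ be the Banach space of continuous functions vanishing outside $U$, and put $r=2n+2$. Call $(Z,Z',g_1,\dots,g_r)$ \emph{admissible} if $Z,Z'\subset Y$ are compact, the sets $g_iZ$ are pairwise disjoint subsets of $U$ which miss every $g_jZ'$, and one of the following holds:
\begin{itemize}
\item[(A)] the sets $g_iZ'$ are pairwise disjoint subsets of $U$;
\item[(B)] the sets $g_iZ'$ all miss $U$;
\item[(C)] the maps $g_1,\dots,g_r$ agree on $Z'$.
\end{itemize}

Let $y\ne y'$, and choose $g_1,g_2,\dots$ so that the $g_iy$ are distinct points of $U$. After passing to a subsequence, the points $g_iy'$ are distinct points of $U$, or all lie outside $U$, or are all equal. Draw an arrow $j\to i$ when $g_jy'=g_iy$. This digraph has no loops and has out-degrees at most $1$, so its finite subgraphs are $3$-colourable. We may therefore keep $r$ indices with no arrows among them. Take for $Z$ and $Z'$ closures of small basic neighbourhoods of $y$ and $y'$, from a fixed countable base. In cases (B) and (C), intersect $Z'$ with the closed set on which the respective condition holds. This shows that countably many admissible rectangles $Z\times Z'$ cover the complement of the diagonal.

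Fix admissible data. For $f\in\mathcal F$, let $F$ and $F'$ be the restrictions of $(f\circ g_i)_{i\in[r]}$ to $Z$ and $Z'$. The condition $F(Z)\cap F'(Z')=\emptyset$ is open in $f$, and we check that it is dense. In cases (B) and (C), $F'(Z')$ lies on the diagonal line of $\mathbb R^r$ for every $f\in\mathcal F$. In case (A), Lemma \ref{approx} lets us perturb $F'$ so that its image lies in finitely many affine subspaces of dimension at most $n$. Since $\max(n,1)<r-n$, the same lemma lets us perturb $F$ to miss the line or these subspaces. The changes to $f$ are prescribed on pairwise disjoint compact subsets of $U$, so the Tietze theorem realizes them by a small element of $\mathcal F$. The Baire category theorem completes the proof.
\end{proof}

\section{A universal cubical shift for amenable actions}
A system $(X,G)$ is \textbf{amenable} if, for every finite $K\subset G$ and every $\epsilon>0$, there are a finite set $F\subset G$ and a continuous map $x\mapsto m_x$ from $X$ to the probability measures on $F$ such that
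\begin{equation}\label{amenable}
\sum_{b\in G}|m_{gx}(b)-m_x(bg)|<\epsilon\qquad(x\in X,\ g\in K).
\end{equation}
Up to inversion in $G$, this is the usual definition; see \cite[Section 4.3]{BO}. By F\o lner's criterion, a nonamenable group has a finite subset $S$ with $|S\Phi|\ge9|\Phi|$ for every finite $\Phi\subset G$.

\begin{Theorem}[=Theorem 2]
Let $G$ be nonamenable and let $S$ be as above. Every amenable system $(X,G)$ embeds into $\mathcal S_d$ with $d=8|S|$.
\end{Theorem}

\begin{proof}
By Hall's marriage theorem there are injections $\theta_1,\dots,\theta_9:G\to G$ with pairwise disjoint images and with $\theta_j(h)\in Sh$. Put $P(h,s)=\frac19\#\{j:\theta_j(h)=sh\}$. For every $h\in G$,
\[
\sum_{s\in S}P(h,s)=1,\qquad\sum_{s\in S}P(s^{-1}h,s)\le\frac19.
\]
Take $m$ as in \eqref{amenable}, with $K=S^{-1}$ and $\epsilon=1/(72|S|)$, and define $p_s(x)=\sum_bm_x(b)P(b^{-1},s)$. Then $\sum_sp_s=1$, and
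\[
\sum_sp_s(s^{-1}x)\le\frac1{72}+\sum_bm_x(b)\sum_sP(s^{-1}b^{-1},s)\le\frac1{72}+\frac19=\frac18.
\]
So $(p_s)$ is a spreading. Integrating its two defining conditions shows that $X$ has no invariant probability measure, the fact used in Corollary \ref{cor}. By Lemma \ref{rounding}, $X$ has a $(2L,L)$-packing with $L=4|S|$. Let $W_t$ be the open sets of Lemma \ref{room}.

For $t\ge1$, cover $X$ by closed sets $X_1,\dots,X_N$ of diameter less than $1/t$. Take an $(N,L)$-packing with range in $W_t$, and replace each $A_\alpha$ by $A_\alpha\cap X_{i_\alpha}$. The new sets $A_\alpha$ together still cover $X$. Choose open sets $O_\alpha\supset A_\alpha$ of diameter less than $2/t$ such that the sets $g_\alpha O_\alpha\times\{\ell_\alpha\}$ are pairwise disjoint subsets of $W_t$.

Number the indices obtained for all $t$ by $\alpha=1,2,\dots$. Choose continuous $\beta_\alpha:X\times[L]\to[0,1]$, positive exactly on $g_\alpha O_\alpha\times\{\ell_\alpha\}$. Define
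\[
F=\sum_{\alpha\ge1}2^{-\alpha}\beta_\alpha\cdot(1,1/\alpha):X\times[L]\to[0,1]^2,\qquad f(x)=(F(x,\ell))_{\ell\in[L]}\in[0,1]^{2L}.
\]
At each point at most one summand of $F$ is nonzero, and the slope of a nonzero value identifies that summand.

Suppose that $I_f(x)=I_f(x')$. Given $t$, choose $\alpha$ from stage $t$ with $x\in A_\alpha$. Then $F(g_\alpha x',\ell_\alpha)=F(g_\alpha x,\ell_\alpha)$ is nonzero and has slope $1/\alpha$. Hence $x'\in O_\alpha$, and $\dist(x,x')<2/t$. As $t$ is arbitrary, $x=x'$.
\end{proof}

The proof of Theorem \ref{main} uses the finite dimension of $Y$ only through Lemmas \ref{relations} and \ref{takens}. We have no substitute for them in infinite dimension, and the following question remains.

\begin{Problem}
Let $G$ be a nonamenable group without nonabelian free subgroups. Does every amenable action of $G$ embed into $\mathcal S_1$, even if it has no finite dimensional amenable factor?
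\end{Problem}

\appendix
\section{An invariant measure is an obstruction}
Let $Q=[0,1]^{\mathbb N}$, and let $G$ act on $Q^G$ by the shift. The following statement gives (3)$\Rightarrow$(1) in Theorem 1. Its proof is the dimension count of \cite[Section 3]{LW}, carried out on an orbit instead of on the group.

\begin{Theorem}
Let $(Y,G)$ be a measure-hyperfinite system with an invariant probability measure $\lambda$. Then the extension $Y\times Q^G$ embeds into no $\mathcal S_d$.
\end{Theorem}

\begin{proof}
Suppose that $I_f:Y\times Q^G\to\mathcal S_d$ is injective. Put $D=2d+1$ and regard $[0,1]^D$ as a face of $Q$. By compactness there is a nonempty finite $K\subset G$ with the following property. If $x=(y,\omega)$ and $x'=(y',\omega')$ satisfy $f(gx)=f(gx')$ for all $g\in K$, then the first $D$ coordinates of $\omega(e)$ and $\omega'(e)$ differ by less than $1/2$.

Hyperfiniteness gives a finite Borel subrelation $R$ of the orbit relation such that the points $y$ with $Ky\not\subset[y]_R$ have $\lambda$-measure less than $1/|K|$. Since $\lambda$ is invariant, these points make up less than a fraction $1/|K|$ of some $R$-class $\Phi$. Hence $|K\Phi|\le2|\Phi|$.

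Given $\xi\in([0,1]^D)^\Phi$, extend it by zero to the orbit containing $\Phi$. For $p$ in that orbit put
\[
x_\xi(p)=\bigl(p,(\xi(hp))_{h\in G}\bigr)\in Y\times Q^G.
\]
Then $gx_\xi(p)=x_\xi(gp)$. By the choice of $K$, the continuous map
\[
([0,1]^D)^\Phi\to([0,1]^d)^{K\Phi},\qquad\xi\mapsto\bigl(f(x_\xi(p))\bigr)_{p\in K\Phi},
\]
has fibres of diameter at most $1/2$ in the supremum norm. By Lebesgue's covering theorem (see \cite[Lemma 3.2]{LW}), a continuous map $[0,1]^a\to[0,1]^b$ with such fibres exists only if $a\le b$. Thus $D|\Phi|\le d|K\Phi|\le2d|\Phi|$, a contradiction.
\end{proof}

\end{document}
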